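\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\dt}{\partial_t}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\heading}[1]{\par\bigskip\bigskip\centerline{\bf #1}\nopagebreak\par}
\newcommand{\para}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\medskip\noindent{\it Proof.}\ }

\begin{document}

\begin{center}
{\Large Brieskorn Modules via Direct Images of Currents}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
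\end{center}

\begin{quote}\small
{\bf Abstract.}
We give a short proof of the theorem of Barlet and Saito on the Brieskorn
modules of a holomorphic function with arbitrary singularities. The morphism
to the Gauss-Manin system is written as the pull-back to a resolution followed
by the direct image of currents, and the theorem is read off from this
factorization. Direct images of $\cD$-modules, Grauert's coherence theorem and
constructible sheaves are not needed. The method also shows that the torsion in
degree $i\ge2$ is annihilated by $t^{i-2}$ and by $\dt^{-(i-2)}$.
\end{quote}

\heading{Introduction}

\bigskip\noindent
Consider a nonconstant holomorphic function $f$ on a connected complex manifold
$X$, with zero set $X_0$. There are two natural complexes attached to it,
\[
\cA_f^\bullet=\bigl(\Ker(df\wedge:\Omega_X^\bullet\to\Omega_X^{\bullet+1}),\,d\bigr)
\quad\subset\quad
\cK_f^\bullet=\bigl(\Omega_X^\bullet[\dt],\,D=d-\dt\,df\wedge\bigr).
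\]
Their cohomology sheaves along $X_0$ are the {\it Brieskorn modules} $\cH_f^i$
and the {\it Gauss-Manin systems} $\cG_f^i$. For isolated singularities these
are classical objects, see [4], [13], [15]. For arbitrary singularities, Hamm
[8] proved finiteness over $\C\{t\}$ modulo torsion, where $t$ acts as $f$.
Barlet and Saito [3] then identified the torsion, which need not be finitely
generated, and located the quotient inside the Gauss-Manin system.

Let $\iota:\cH_f^i\to\cG_f^i$ be induced by the inclusion, let $V$ be the
Kashiwara-Malgrange filtration, and let $F_x$ be the Milnor fiber at $x\in X_0$.
Write $\C\{\!\{\dt^{-1}\}\!\}$ for the ring of series $\sum_{j\ge0}a_j\dt^{-j}$
such that $\sum_j a_jz^j/j!$ has a positive radius of convergence. Our purpose
is to give a simpler proof of their main result (see (3.4)):

\para{Theorem 1 {\rm (Barlet and Saito [3])}.}
{\it {\rm (i)} The three subsheaves of $\cH_f^i$ given by $\Ker\iota$, by the
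$t$-torsion and by the $\dt^{-1}$-torsion are equal.

{\rm (ii)} Every point of $X_0$ has a neighborhood on which this subsheaf is
killed by $t^p$ and by $\dt^{-p}$ for a single integer $p$.

{\rm (iii)} For every $x\in X_0$, the module $\iota(\cH^i_{f,x})$ lies in
$V^{>-1}\cG^i_{f,x}$. It is free of finite rank $\dim H^{i-1}(F_x,\C)$, both
over $\C\{t\}$ and over $\C\{\!\{\dt^{-1}\}\!\}$.}

\medskip
The proof in [3] treats the two sheaves separately. For $\cG_f^i$ it uses direct
images of $\cD$-modules, a case of the decomposition theorem, a spectral
sequence of constructible sheaves, and nearby cycles of regular holonomic
modules. For $\cH_f^i$ it uses the coherence of direct images, a second spectral
sequence, and the Deligne extension. A commutator lemma then bounds the
$\dt^{-1}$-torsion, and period integrals are used for $i=1$. A later variant for
proper maps [2] relies on Grothendieck's comparison theorem and on the
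regularity and monodromy theorems.

We replace these steps by one factorization of $\iota$, coming from an embedded
resolution $\pi$:
\[
\cH^i_{f,x}\xrightarrow{\ \pi^*\ }\C\{t\}\otimes_\C H^{i-1}(F_x,\C)
\xrightarrow{\ \pi_*\ }\cG^i_{f,x}.
\]
The middle term is computed by smooth forms on the resolution, and $\pi_*$ is
their direct image as currents. Restriction to the Milnor fibers shows that
$\pi_*$ is injective, and its image turns out to be $V^{>-1}$. A form whose class
is killed by $\pi^*$ is the differential of a current killed by $df\wedge$. The
Dolbeault lemma converts this current into a holomorphic $D$-primitive of degree
at most $i-2$ in $\dt$, and this bounds both kinds of torsion at once. The
regularity of $\cG^i_{f,x}$ is obtained along the way. Apart from basic sheaf
theory and the Nullstellensatz, the results we quote are the Poincar\'e and
Dolbeault lemmas, Hironaka's theorem and the Milnor fibration theorem, see
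(1.1) and (2.1).

One more lemma, not needed for Theorem 1, makes the exponent independent of $f$
(see (4.2)):

\para{Theorem 2.}
{\it For $i\ge2$ one can take $p=i-2$ in Theorem {\rm 1}. In particular $\cH_f^2$
is always torsion-free. For $i\ge1$ the image of $\iota$ contains
$V^{>i-2}\cG_f^i$.}

\medskip
The torsion-freeness was known for $\dim X=2$, see [1] and [3, (3.7)]. For $i=3$
the exponent is optimal by the example in [3, (3.5)]. The order of the torsion
has been studied for homogeneous polynomials in [6], [17], but we have not seen
this general bound in the literature.

Several ingredients are borrowed. The use of a resolution here goes back to Hamm.
The monomial calculation in (2.3), and the complex with powers of $\log f$, are
essentially Steenbrink's [18]; the twist (2.2.1) and the equations in the proof
of (1.2)(iii) appear in [3, (2.2--3)]. That the direct image of currents is a left
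inverse of the pull-back is classical [5], [19], and it takes the place of the
$\cD$-module splitting in [3, (1.4)]. Smooth forms killed by $df\wedge$ are used
in [2]. The vector field in (1.3) comes from [4], and (1.4) is standard [15], [16].
The induction in (4.1) is modeled on the Koszul complex arguments of [10], [12].

\heading{1. Brieskorn modules and Gauss-Manin systems}

\para{1.1. Notation.}
The {\it order} of a section of $\cK_f^\bullet$ is its degree in $\dt$. We let
$\dt$ act by multiplication, and $h\in\C\{t\}$ by
\[
h(t)\,(\omega\,\dt^j)=\textstyle\sum_k(-1)^k\binom jk\,h^{(k)}(f)\,\omega\,\dt^{j-k}.
\]
These operators commute with $D$, so $\cG_f^i$ is a module over
$\cD=\C\{t\}\langle\dt\rangle$, and $\iota$ is $\C\{t\}$-linear. We write $b$ for
the operator $\dt^{-1}$ on $\cH_f^i$. By definition $b[\omega]=[df\wedge\eta]$,
where $d\eta=\omega$; for $i=1$ the primitive $\eta$, which is locally constant
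on $X_0$, is chosen to vanish there. Since $D\eta=\omega-\dt\,df\wedge\eta$, we have
\[
\dt\,\iota\,b=\iota.\tag{1.1.1}
\]
Both sheaves vanish for $i\le0$, since $df\wedge$ is injective on functions. We
therefore fix $i\ge1$ and $x\in X_0$, and put
\[
H=\cH^i_{f,x},\qquad G=\cG^i_{f,x},\qquad R=\C\{\!\{b\}\!\}.
\]
The ring $R$ is a discrete valuation ring with uniformizer $b$. (The norms
$\sum|a_j|\epsilon^j/j!$ are submultiplicative and tend to $|a_0|$ as
$\epsilon\to0$, so a series with $a_0\ne0$ is invertible.)

On a regular holonomic $\cD$-module with quasi-unipotent monodromy, $V^{>\alpha}$
is the $\C\{t\}$-submodule generated by the generalized eigenvectors of $t\dt$
with eigenvalues $>\alpha$. This is the convention of [3].

Smooth forms are denoted by $\cE^\bullet$ and currents by $\cT^\bullet$. The
{\it Dolbeault lemma} [7] says that a locally free $\cO$-module $\mathcal F$ of
finite rank is resolved by $(\mathcal F\otimes_\cO\cE^{0,\bullet},\bar\partial)$
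and by $(\mathcal F\otimes_\cO\cT^{0,\bullet},\bar\partial)$. We always apply it
in the same way. We filter a complex of forms or currents of types $(p,q)$ by $p$,
so that the graded differential is $\bar\partial$, and conclude that the inclusion
of its holomorphic part is a quasi-isomorphism.

\para{1.2. Lemma.}
{\it {\rm (i)} The $\cD$-module $G$ is generated by $\iota(H)$.

{\rm (ii)} If $i\ge2$, then $\dt$ is injective on $G$.

{\rm (iii)} If $i\ge2$ and $\omega\in\cA^i_{f,x}$ equals $Du$ with $u$ of order
$\le\ell$, then $b^\ell[\omega]=0$.}

\pf
A cocycle of order $0$ lies in $\cA_f^i$. If $u$ is a cocycle of order $\ell>0$,
its constant term is $d$-closed, say equal to $d\eta$. Then $u-D\eta=\dt u'$ for a
cocycle $u'$ of order $<\ell$, and (i) follows by induction. Assertion (ii) follows
from the Poincar\'e lemma and the exact sequence
$0\to\cK_f^\bullet\xrightarrow{\dt}\cK_f^\bullet\to\Omega_X^\bullet\to0$.

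For (iii) write $u=\sum u_j\dt^j$. Then $du_0=\omega$,
$du_{j+1}=df\wedge u_j$ and $df\wedge u_\ell=0$. Hence $b^j[\omega]=[du_j]$ for
$j\le\ell$, and $[du_\ell]=0$ because $u_\ell\in\cA_f^{i-1}$. \hfill$\square$

\medskip
Shrinking $X$ around $x$, we may assume that $df\ne0$ outside $X_0$. By the
Nullstellensatz we may also assume that $\xi f=f^N$ for a holomorphic vector
field $\xi$ on $X$ and an integer $N\ge0$.

\para{1.3. Lemma.}
{\it {\rm (i)} The quotient $G/\iota(H)$ is a $t$-torsion module.

{\rm (ii)} If $\omega\in\cA^i_{f,x}$ equals $Du$ with $u$ of order $\le\ell$, then
$t^{N\ell}[\omega]=0$.

{\rm (iii)} Outside $X_0$ the inclusion $\cA_f^\bullet\to\cK_f^\bullet$ is a
quasi-isomorphism.}

\pf
Let $u=\sum_{j\le\ell}u_j\dt^j$ be a germ such that $Du$ does not involve $\dt$.
We claim that $t^{N\ell}u\in\cA_f^\bullet+D\cK_f^\bullet$. We have
$df\wedge u_\ell=0$, which settles the case $\ell=0$ and gives
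$f^Nu_\ell=df\wedge(\xi\lrcorner\,u_\ell)$. For $\ell>0$ the germ
\[
u'=t^Nu+D\bigl((\xi\lrcorner\,u_\ell)\,\dt^{\ell-1}\bigr)
\]
therefore has order $<\ell$, and $Du'=f^NDu$. The claim follows by induction. It
gives (i) when $Du=0$, and (ii) when $Du=\omega$. It gives (iii) because one can
take $N=0$ near a point where $df\ne0$. \hfill$\square$

\medskip
The last lemma of this section concerns one variable only.

\para{1.4. Lemma.}
{\it Suppose that $G$ is generated over $\cD$ by a finite dimensional subspace
$W$ on which $\theta=\dt t$ acts with eigenvalues in $\Q\cap(0,1]$. Suppose also
that $\C\{t\}\otimes W\to G$ is injective, and let $L$ be its image.

{\rm (i)} The module $G$ is regular holonomic with quasi-unipotent monodromy,
and $L=V^{>-1}G$.

{\rm (ii)} The map $\dt:tL\to L$ is bijective. Its inverse $b$ satisfies
$b^kL=t^kL$ and extends uniquely to an action of $R$, for which $L=R\otimes W$.}

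\pf
For $w\in W$ and $k\ge0$ we have $\dt(t^{k+1}w)=t^k(\theta+k)w$. The operators
$(\theta+k)^{-1}$ on $W$ are uniformly bounded, so $\dt:tL\to L$ is bijective, and
\[
b^kw=t^kA_kw/k!,\qquad A_k=\textstyle\prod_{j=1}^k\,j\,(\theta+j-1)^{-1}.
\]
The factors of $A_k$ tend to the identity, so $\|A_k^{\pm1}\|\le C^k$ for some $C$.
Hence $\sum b^k\otimes w_k\mapsto\sum t^kA_kw_k/k!$ is a bijection $R\otimes W\to L$
commuting with $b$. The action of $R$ is unique because $\bigcap_k b^kL=0$. This
proves (ii).

The module $G$ is a finite sum of quotients of modules $\cD/\cD(t\dt-\alpha)^k$
with $\alpha\in\Q\cap(-1,0]$. So it is regular holonomic and quasi-unipotent, and
$L\subset V^{>-1}G$. From $L=W+tL$ we get $\dt L=\dt W+L$, and hence
$G=L+\sum_{k\ge1}\dt^kW$. Thus $G/L$ is a sum of generalized eigenspaces of $t\dt$
with eigenvalues $\le-1$, which gives $V^{>-1}G\subset L$. \hfill$\square$

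\heading{2. Forms on a resolution}

\para{2.1. Resolution and Milnor tubes.}
By Hironaka [9], after shrinking $X$ there is a proper holomorphic map
$\pi:Y\to X$ from a manifold, biholomorphic over $X\setminus X_0$, such that near
each point of $E=\pi^{-1}(X_0)$ the function $g=f\circ\pi$ is a monomial
\[
g=y^m=y_1^{m_1}\cdots y_r^{m_r}\qquad(m_1,\dots,m_r>0,\quad m_j=0\ \text{for}\ j>r)
\]
in suitable coordinates $y_1,\dots,y_n$. Let $Z$ be the compact set $\pi^{-1}(x)$,
and put
\[
\widetilde Y=\{(y,s)\in Y\times\C: e^s=g(y)\},\qquad\kappa:\widetilde Y\to Y.
\]

By the fibration theorem [11], [14], the point $x$ has a fundamental system of
neighborhoods $U=B_\varepsilon\cap\{|f|<\delta\}$, called {\it Milnor tubes}, with
the following properties. The function $f$ makes $U^*=U\setminus X_0$ a locally
trivial fibration over the punctured disk. Its fibers $U_a$ have finite dimensional
cohomology $H^\bullet(F_x,\C)$, and inclusions of tubes induce homotopy equivalences
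of fibers. Consequently $\widetilde U=(\pi\kappa)^{-1}(U)$ is fibered by $s$ over a
half-plane, and the inclusion of each fiber is a homotopy equivalence.

\para{2.2. Two complexes of logarithmic forms.}
Put $\lambda=dg/g$ and $\Lambda^p=\Omega_Y^p(\log E)\otimes\cO_Y(-E)\subset\Omega_Y^p$,
where $E$ is taken reduced. From now on sheaves on $Y$ are restricted to $E$. As
$\lambda$ is part of a local basis of $\Omega_Y^1(\log E)$, both $\Lambda^p$ and
$\lambda\wedge\Lambda^p$ are locally free.

In coordinates as above, let $\zeta_j=dy_j/y_j$ and $\zeta_\nu=\sum\nu_j\zeta_j$ for
$\nu\in\Q^n$, so that $\lambda=\zeta_m$. For $\nu\in\N^n$, let $Q_\nu$ be the exterior
algebra over $\C$ on the $\zeta_j$ with $\nu_j>0$. A germ of holomorphic form is a
convergent series $\sum y^\nu a_\nu$ with $a_\nu\in Q_\nu$, and $d$ acts on the
$\nu$-th term as $\zeta_\nu\wedge$. The germ lies in $\Lambda^\bullet$ exactly when
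every $\nu$ that occurs has $\nu_1,\dots,\nu_r>0$, that is, $\lambda\in Q_\nu$. If
$\lambda\notin Q_\nu$, then $\lambda\wedge$ is injective on $Q_\nu$. So a holomorphic
form killed by $\lambda\wedge$ lies in $\Lambda^\bullet$, and contraction with
$y_1\partial_{y_1}/m_1$ shows that
\[
\cA_g^\bullet=\lambda\wedge\Lambda^{\bullet-1}.\tag{2.2.1}
\]

Let $P$ be the vector space spanned by the functions $s^je^{-\alpha s}$ with
$j\in\N$ and $\alpha\in\Q\cap(0,1]$. Define
\[
\cC^\bullet=P\otimes_\C\Lambda^\bullet,\qquad\nabla c=dc+\lambda\wedge\partial_sc.
\]
Here a section is viewed as a form $c(s)$ on $Y$ depending on a parameter $s$. It
also defines a form $\rho(c)$ on $\widetilde Y$, where $ds=\lambda$, and
$d\rho(c)=\rho(\nabla c)$. We obtain two morphisms of complexes, the second up to
sign:
\[
\rho:\cC^\bullet\to\kappa_*\cE^\bullet_{\widetilde Y},\qquad
\phi:\C\{t\}\otimes_\C\cC^\bullet\to\cA_g^{\bullet+1},\quad
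\phi(h\otimes c)=h(g)\,\lambda\wedge c(0).
\]

\para{2.3. Proposition.}
{\it Both $\rho$ and $\phi$ are quasi-isomorphisms.}

\pf
We work at the origin of a chart. Let $m_0=\gcd(m_1,\dots,m_r)$, let $Q$ be the
exterior algebra on $\zeta_2,\dots,\zeta_r$, and put
\[
I=\{1/m_0,\,2/m_0,\dots,1\},\qquad
B=\textstyle\bigoplus_{\alpha\in I}y^{\alpha m}e^{-\alpha s}\,Q.
\]
The space $B$ consists of cocycles of $\cC^\bullet$. We check that it computes all
three cohomologies.

(a) On the terms $y^\nu e^{-\alpha s}\C[s]\,Q_\nu$ of $\cC^\bullet$, the differential
is $\zeta_{\nu-\alpha m}\wedge+\lambda\wedge\partial_s$, with $\partial_s$ acting on
$\C[s]$. The terms with $\nu\ne\alpha m$ form an acyclic direct summand. Indeed, after
filtering by the degree in $s$ only $\zeta_{\nu-\alpha m}\wedge$ remains, and a
contracting homotopy is the contraction with $y_j\partial_{y_j}/(\nu_j-\alpha m_j)$,
for any $j$ with $\nu_j\ne\alpha m_j$. It preserves convergence, because for fixed
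$\alpha$ the denominators are bounded away from $0$. The remaining terms have
$\alpha\in I$ and form the complex
$B\otimes(\C[s]\xrightarrow{\partial_s}\C[s]\lambda)$, whose cohomology is $B$.

(b) In $\cA_g^\bullet$ the terms $y^\nu\lambda\wedge Q_\nu$ with $\nu\notin\Q m$ form
an acyclic direct summand. Indeed, choose $j$ such that the integer
$k=m_1\nu_j-m_j\nu_1$ is nonzero. The vector field
$(m_1y_j\partial_{y_j}-m_jy_1\partial_{y_1})/k$ pairs to $0$ with $\lambda$ and to
$1$ with $\zeta_\nu$. Contraction with it is thus a contracting homotopy, and it again
preserves convergence. The remaining terms have $\nu\in(I+\N)m$. They are closed, and
$\phi$ maps $\C\{t\}\otimes B$ bijectively onto the summand they form.

(c) Let $\Delta$ be a small polydisk. The covering $\kappa^{-1}(\Delta)$ of
$\Delta\setminus E$ has $m_0$ components, on which $y^{m/m_0}e^{-s/m_0}$ takes the
$m_0$ different $m_0$-th roots of unity as values. So the $y^{\alpha m}e^{-\alpha s}$
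with $\alpha\in I$ are a basis of the locally constant functions. Each component has
the homotopy type of a torus with fundamental group $\Ker(m:\Z^r\to\Z)$. Its
cohomology is the exterior algebra on $\langle\zeta_1,\dots,\zeta_r\rangle/\C\lambda$,
which is $Q$. Hence $\rho$ identifies $B$ with $H^\bullet(\kappa^{-1}(\Delta),\C)$.
\hfill$\square$

\para{2.4. Sections along $Z$.}
Let $\Lambda^\bullet_\infty$ be the total complex of
$\Lambda^\bullet\otimes_{\cO_Y}\cE_Y^{0,\bullet}$. It is a subcomplex of the smooth
forms on $Y$. Put $\cA^\bullet_\infty=\lambda\wedge\Lambda_\infty^{\bullet-1}$ and
$\cC^\bullet_\infty=P\otimes\Lambda^\bullet_\infty$, and define
\[
W=H^{i-1}\Gamma(Z,\cC^\bullet_\infty),\qquad M=H^i\,\Gamma(Z,\cA^\bullet_\infty).
\]
By the Dolbeault lemma, (2.3) also holds for $\cC_\infty^\bullet$ and
$\cA_\infty^\bullet$. All the sheaves are now fine, so we may take sections along $Z$.
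This operation commutes with direct sums because $Z$ is compact, and the
$\pi^{-1}(U)$ are a fundamental system of neighborhoods of $Z$. We get
\[
\rho:W\xrightarrow{\ \sim\ }\varinjlim_U H^{i-1}(\widetilde U,\C)=H^{i-1}(F_x,\C),
\qquad
\phi:\C\{t\}\otimes W\xrightarrow{\ \sim\ }M.\tag{2.4.1}
\]
We regard $W$ as a subspace of $M$, and put $\mu=\dim W$. The operator
$\theta=-\partial_s$ commutes with $\nabla$, so it acts on $W$. By the definition of
$P$, its eigenvalues lie in $\Q\cap(0,1]$.

\heading{3. Direct image of currents}

\para{3.1. The factorization.}
Let $\cK'^\bullet=\cT_X^\bullet[\dt]$, with $D$ and the action of $\cD$ given by the
same formulas as for $\cK_f^\bullet$. By the Dolbeault lemma
$\cK_f^\bullet\to\cK'^\bullet$ is a quasi-isomorphism, so $G=H^i(\cK'^\bullet_x)$.

A smooth form $\beta$ near $Z$ defines a current $\pi_*\beta$ near $x$ by
$\langle\pi_*\beta,\psi\rangle=\int_Y\beta\wedge\pi^*\psi$. The operation $\pi_*$
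preserves types and commutes with $d$. For a smooth form $\omega$ on $X$ we have
$\pi_*(\pi^*\omega\wedge\beta)=\omega\wedge\pi_*\beta$. We also have
$\pi_*\pi^*\omega=\omega$, since $\pi$ is an isomorphism outside sets of measure zero.
If $\beta\in\Gamma(Z,\cA_\infty^\bullet)$, then $df\wedge\pi_*\beta=0$, and so
$D\pi_*\beta=\pi_*d\beta$. Together with (2.2.1), this gives $\C\{t\}$-linear maps
\[
H\xrightarrow{\ \pi^*\ }M\xrightarrow{\ \pi_*\ }G,\qquad\pi_*\pi^*=\iota.\tag{3.1.1}
\]

\para{3.2. Proposition.}
{\it The map $\pi_*:M\to G$ is injective, and $\dt t\,\pi_*w=\pi_*\theta w$ for $w\in W$.}

\pf
Let $c$ be a cocycle representing $w$. Then $dc(0)=\lambda\wedge(\theta c)(0)$ and
$dg\wedge c(0)=g\,\lambda\wedge c(0)$. Therefore
\[
D\,\pi_*c(0)=\pi_*\bigl(\lambda\wedge(\theta c)(0)\bigr)-\dt t\,\pi_*\bigl(\lambda\wedge c(0)\bigr),
\]
which proves the formula.

Let $c_1,\dots,c_\mu$ be cocycles representing a basis of $W$. Suppose that
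$\beta=\sum h_k(g)\,\lambda\wedge c_k(0)$ satisfies $\pi_*\beta=Du$. Take a Milnor tube
$U$ over which all these data are defined, and identify $U^*$ with $\pi^{-1}(U^*)$. By
(1.3)(iii) and the Dolbeault lemma, $df\wedge\cE_X^{\bullet-1}\to\cK'^\bullet$ is a
quasi-isomorphism of complexes of fine sheaves on $U^*$. So $\beta=d(df\wedge\sigma)$
for a smooth form $\sigma$ on $U^*$, that is,
\[
df\wedge\bigl(f^{-1}\textstyle\sum h_k(f)\,c_k(0)+d\sigma\bigr)=0.
\]
The form in parentheses is thus a multiple of $df$, and restricts to zero on the fibers.

Fix a small $a=e^{s_0}$ and put $c=\sum h_k(a)\,c_k$. We have just seen that $c(0)$ is
exact on $U_a$. This says that the closed form on $\widetilde U$ defined by the translate
$c(s-s_0)$ is exact on the fiber $s=s_0$, hence on $\widetilde U$. By (2.4.1) the
translate vanishes in $W$. Translation in $s$ is an automorphism of
$\cC^\bullet_\infty$, so $c$ also vanishes in $W$. Thus $h_k(a)=0$ for all $k$ and all
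small $a\ne0$, and the $h_k$ are zero. \hfill$\square$

\para{3.3. Lemma.}
{\it Let $\omega\in\cA^i_{f,x}$ be closed with $\pi^*[\omega]=0$. If $i=1$, then
$\omega=0$. If $i\ge2$, then $\omega=Du$ for some $u\in\cK^{i-1}_{f,x}$ of order $\le i-2$.}

\pf
We have $\pi^*\omega=d\beta$ with $\beta\in\Gamma(Z,\lambda\wedge\Lambda_\infty^{i-2})$.
If $i=1$, then $\beta=0$. In general $\omega=D\pi_*\beta$, and $\pi_*\beta$ has no
component of type $(0,i-1)$. So $\pi_*\beta$ lies in the subcomplex of $\cK'^\bullet$
spanned by the $T\dt^j$ with $T$ of type $(p,q)$ and $j<p$. By the Dolbeault lemma, the
inclusion of the holomorphic part of this subcomplex is a quasi-isomorphism. Hence
$\omega$ has a $D$-primitive in $\bigoplus_{j<i-1}\Omega_{X,x}^{i-1}\dt^j$. \hfill$\square$

\para{3.4. Proof of Theorem 1.}
By (3.1.1) and (3.2) we have $\Ker\iota=\Ker\pi^*$. This kernel contains the $t$-torsion
because $M$ is free, and it contains the $b$-torsion by (1.1.1). Conversely, by (3.3) it
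vanishes for $i=1$. For $i\ge2$, (3.3) together with (1.2)(iii) and (1.3)(ii) gives
\[
b^{\,i-2}\Ker\iota=0,\qquad t^{N(i-2)}\Ker\iota=0.\tag{3.4.1}
\]
The same $N$ serves at all points near $x$. This proves (i) and (ii).

Put $L=\pi_*M$. It contains $\iota(H)$, so $\pi_*W$ generates $G$ by (1.2)(i). By (2.4.1)
and (3.2), Lemma (1.4) applies to $\pi_*W$. Thus $L=V^{>-1}G$, and $L$ is free of rank
$\mu$ over $\C\{t\}$ and over $R$. By (1.3)(i) there is a $k$ such that
\[
b^kL=t^kL\subset\iota(H)\subset L.\tag{3.4.2}
\]
Hence $\iota(H)$ is free of rank $\mu=\dim H^{i-1}(F_x,\C)$ over $\C\{t\}$.

We next check that $\iota b=b\iota$, where $b$ acts on $L$ as in (1.4). For $i\ge2$ this
follows from (1.1.1) and (1.2)(ii). For $i=1$ it is enough, by (1.1.1), to see that
$\iota b[\omega]\in tL$. Write $\omega=d\eta$ with $\eta|_{X_0}=0$. Then $\pi^*\eta$ is a
section of $\Lambda^0$, so $(\pi^*\eta)\lambda$ is a closed section of $\cA_g^1$. As
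$\pi^*(\eta\,df)=g\,(\pi^*\eta)\lambda$, we get $\pi^*b[\omega]\in tM$, as required.

So $\iota(H)$ is stable under $b$ and contains $b^kL$. Since $R=\C[b]+b^kR$, it is an
$R$-submodule of $L$. By (3.4.2) it is free of rank $\mu$ over the discrete valuation
ring $R$. This proves (iii). \hfill$\square$

\para{3.5. Remark.}
By the uniqueness in (1.4), our action of $R$ on $V^{>-1}G$ is the one used in [3]. (For
$i=1$ the latter is integration without constant term, which takes values in
$V^{>0}G=tL$.) We also recover the action of $R$ on $H$ itself, [3, (2.4)]. Indeed, if
$b^p$ kills the torsion, then $b^pH\cap\Ker\iota=0$. So $H$ is the fiber product of the
$R$-modules $H/b^pH$ and $\iota(H)$ over $\iota(H)/b^p\iota(H)$.

\heading{4. A bound independent of the function}

\bigskip\noindent
In view of (3.4.1), Theorem 2 requires only the assertions on $t$ and on the image. Let
$F^k$ denote the forms or currents whose components all have types $(p,\cdot)$ with $p\ge k$.

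\para{4.1. Lemma.}
{\it Let $0\le k\le q$, and let $\beta\in\Gamma(Z,\lambda\wedge\Lambda_\infty^q)$ satisfy
$d\beta\in F^{k+1}$. Then there is a germ of current $\tau\in\cT^{q-1}_{X,x}$ such that
$f^k\pi_*\beta-df\wedge d\tau\in F^{k+1}$.}

\pf
We use induction on $k$, taking $\tau=0$ for $k=0$. Let $k>0$ and write
$\beta=\lambda\wedge\gamma$. Then $\lambda\wedge d\gamma\in F^{k+1}$. The operator
$\lambda\wedge$ is exact on $\Gamma(Z,\Lambda_\infty^\bullet)$, by the contraction used
for (2.2.1) and a partition of unity. Hence $d\gamma\equiv\lambda\wedge\gamma'$ modulo
$F^k$ for some $\gamma'\in\Gamma(Z,\Lambda^q_\infty)$. Setting
$\beta'=\lambda\wedge(\gamma'+(k-1)\gamma)$, we get
\[
d(g^{k-1}\gamma)\equiv g^{k-1}\beta'\pmod{F^k}.
\]
Applying $d$ shows that $d\beta'\in F^k$. By induction,
$f^{k-1}\pi_*\beta'\equiv df\wedge d\tau'$ modulo $F^k$ for some $\tau'$. So the current
$T=f^{k-1}\pi_*\gamma+df\wedge\tau'$, of degree $q$, satisfies $dT\in F^k$. By the
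Dolbeault lemma $\cT_X^\bullet/F^k$ is quasi-isomorphic to $\Omega_X^\bullet/F^k$, which
vanishes in degree $q\ge k$. Thus $T\equiv d\tau$ modulo $F^k$ for some $\tau$. It remains
to wedge with $df$, since $df\wedge T=f^k\pi_*\beta$. \hfill$\square$

\para{4.2. Proof of Theorem 2.}
Let $\beta\in\Gamma(Z,\lambda\wedge\Lambda^q_\infty)$, and assume that $d\beta$ has type
$(q+2,0)$. By (4.1) with $k=q$, the current
\[
\eta=f^q\pi_*\beta-df\wedge d\tau
\]
has type $(q+1,0)$. It satisfies $df\wedge\eta=0$ and $d\eta=f^q\pi_*d\beta$. In
particular $\bar\partial\eta=0$, so $\eta\in\cA^{q+1}_{f,x}$.

If $[\omega]\in\Ker\iota$ and $i\ge2$, take $q=i-2$ and $d\beta=\pi^*\omega$. Then
$f^{i-2}\omega=d\eta$, so $t^{i-2}[\omega]=0$.

If $\beta$ is a cocycle representing an element of $M$, take $q=i-1$. Then $\eta$ is
closed, and $\iota[\eta]=t^{i-1}\pi_*[\beta]$ because $df\wedge d\tau=-D(df\wedge\tau)$.
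Hence $\iota(H)$ contains $t^{i-1}L=V^{>i-2}G$. \hfill$\square$

\heading{References}

\begin{list}{}{\leftmargin=2.4em\labelwidth=2em\itemsep=0pt}\small
\item[{[1]}] D.~Barlet, Sur certaines singularit\'es non isol\'ees d'hypersurfaces I,
arXiv:math/0505407.
\item[{[2]}] D.~Barlet, Two finiteness theorem for $(a,b)$-modules, arXiv:0801.4320.
\item[{[3]}] D.~Barlet and M.~Saito, Brieskorn modules and Gauss-Manin systems for
non-isolated hypersurface singularities, J. London Math. Soc. 76 (2007), 211--224;
arXiv:math/0411406.
\item[{[4]}] E.~Brieskorn, Die Monodromie der isolierten Singularit\"aten von
Hyperfl\"achen, Manuscripta Math. 2 (1970), 103--161.
\item[{[5]}] P.~Deligne, Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de
suites spectrales, Publ. Math. IHES 35 (1968), 107--126.
\item[{[6]}] A.~Dimca and M.~Saito, Koszul complexes and spectra of projective
hypersurfaces with isolated singularities, arXiv:1212.1081.
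\item[{[7]}] P.~Griffiths and J.~Harris, Principles of Algebraic Geometry, Wiley,
New York, 1978.
\item[{[8]}] H.~A.~Hamm, Habilitationsschrift (unpublished; quoted from [3]).
\item[{[9]}] H.~Hironaka, Resolution of singularities of an algebraic variety over a
field of characteristic zero I, II, Ann. of Math. 79 (1964), 109--326.
\item[{[10]}] L.~H\"ormander, Generators for some rings of analytic functions,
Bull. Amer. Math. Soc. 73 (1967), 943--949.
\item[{[11]}] L\^e D.~T., Some remarks on relative monodromy, in Real and Complex
Singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 397--403.
\item[{[12]}] J.~Lipman and B.~Teissier, Pseudo-rational local rings and a theorem of
Brian\c con-Skoda about integral closures of ideals, Michigan Math. J. 28 (1981), 97--116.
\item[{[13]}] B.~Malgrange, Int\'egrales asymptotiques et monodromie,
Ann. Sci. \'Ecole Norm. Sup. (4) 7 (1974), 405--430.
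\item[{[14]}] J.~Milnor, Singular Points of Complex Hypersurfaces, Ann. of Math.
Studies 61, Princeton Univ. Press, 1968.
\item[{[15]}] F.~Pham, Singularit\'es des Syst\`emes Diff\'erentiels de Gauss-Manin,
Progress in Math. 2, Birkh\"auser, 1979.
\item[{[16]}] M.~Saito, On the structure of Brieskorn lattice, Ann. Inst. Fourier 39
(1989), 27--72.
\item[{[17]}] K.~Shabbir, On the torsion of Brieskorn modules of homogeneous
polynomials, arXiv:0705.0741.
\item[{[18]}] J.~H.~M.~Steenbrink, Limits of Hodge structures, Invent. Math. 31
(1975/76), 229--257.
\item[{[19]}] R.~O.~Wells, Comparison of de Rham and Dolbeault cohomology for proper
surjective mappings, Pacific J. Math. 53 (1974), 281--300.
\end{list}

\end{document}
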